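# Exact regret and dominance properties of hierarchical Bayes estimators in small area models

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper gives a finite-sample risk theory for the standard hierarchical Bayes estimator of small area means, the posterior mean under uniform priors. In any normal mixed model with known sampling covariance and $q$ linear variance components, its regret relative to the best linear unbiased predictor (BLUP) satisfies an exact identity. The regret, measured as total relative savings loss, never exceeds $2q$, whatever the sample size, the design and the sampling variances. In the Fay–Herriot model the minimax regret over all estimators is exactly $2$, and this estimator attains it. It also improves on the direct estimator in every canonical direction except possibly one. An explicit modification in that direction gives a single estimator that improves on the direct estimator in all areas at once, under every quadratic loss and every linear benchmark constraint.

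## 1. Introduction

This paper is concerned with two questions about model based small area estimators. How much precision is lost because the variance components are unknown? Is the resulting estimator, benchmarked or not, certain to be better than the direct estimator?

The usual answers are approximations for a large number of areas. See Kackar and Harville [13], Prasad and Rao [19], Das, Jiang and Rao [3] and Datta, Rao and Smith [5], and Rao and Rao [20] for a recent account. Exact answers are classical when the sampling variances are equal: Efron and Morris [6, 7] computed the relative savings loss of the James–Stein estimator and of its multivariate version.

For unequal variances, Brown, Nie and Xie [2] and Maruyama, Brown and George [16] showed that certain shrinkage estimators improve on the direct estimator in total unconditional risk, a property called ensemble minimaxity. Xie, Kou and Brown [22] obtained asymptotic optimality results. Morris and Tang [18] and Morris and Lysy [17] recommended the uniform prior on the variance component, and supported it by evaluating risks in numerical examples.

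For benchmarking, see Ghosh [9], Datta *et al.* [4] and Bhowmick *et al.* [1]. Kubokawa and Strawderman [14] studied its decision theory. Their exact conditions for improvement in the Fay–Herriot model [8] are restrictive when the variances differ, and their conditions under the unconditional risk concern a second-order approximation. They noted that no exact guarantee of improvement in an individual area was available, and they proposed hierarchical Bayes estimators as a subject for further work.

In Section 2, we treat a mixed model with $q$ variance components and derive an identity for the risk of the hierarchical Bayes estimator under uniform priors. It shows that the total relative savings loss is at most $2q$ in every finite sample. A version of the identity holds conditionally on the small area means, and so does not require the linking model to be correct.

Section 3 deals with the Fay–Herriot model. We show that the minimax regret equals $2$ for every design and every pattern of sampling variances, and that the hierarchical Bayes estimator attains it. The usual empirical Bayes estimators do not even have bounded regret. We then prove a monotonicity property that turns the bound on the total into improvement in individual areas.

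In Section 4, these results are applied to benchmarking. Section 5 gives concluding remarks and states what remains open. The longer proofs are in the Appendix.

Two earlier ideas are related to the argument of Section 2. Hartigan [10] used the sign of a boundary term to prove that the uniform prior on a convex set of normal *means* improves risk; we use convexity in the same way for covariance parameters. Leung and Barron [15] obtained oracle inequalities from the unbiased risk estimate of a mixture of estimators. To our knowledge, the regret identity, the minimax theorem for unequal variances and the monotonicity property are new.

## 2. The mixed model and the regret identity

### 2.1. The model and the setup of the problem

Let $y$ be the vector of direct estimators of $k$ small area means $\mu$, and assume that
$$
y\mid\mu\sim N_k(\mu,D),\qquad \mu\sim N_k(X\beta,G(\theta)). \tag{2.1}
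$$
Here $D$ is a known positive definite matrix, and $X$ is a known $k\times p$ matrix of rank $p\ge0$. The parameter $\theta$ lies in a closed convex set $\Theta\subset\mathbb R^q$ with nonempty interior. The matrix $G(\theta)$ is affine in $\theta$ and nonnegative definite on $\Theta$. The Fay–Herriot model has $G(\lambda)=\lambda I$. Other examples are models with nested or crossed effects, multivariate Fay–Herriot models with an unstructured covariance matrix, and spatial or temporal models with known correlations.

Write $\|v\|_Q^2=v'Qv$, and let $\mathrm{Ch}_{\max}$ denote the largest eigenvalue. The conditional risk, the mean squared error (MSE) matrix and the unconditional risk are
$$
R(\mu,\hat\mu;Q)=E[\|\hat\mu-\mu\|_Q^2\mid\mu],\qquad M(\hat\mu)=E[(\hat\mu-\mu)(\hat\mu-\mu)'],\qquad R^U(\hat\mu;Q)=\operatorname{tr}[QM(\hat\mu)].
$$
The last two are computed under (2.1) for fixed $(\beta,\theta)$. Note that $M(y)=D$.

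Put $n=k-p$ and $V(\theta)=D+G(\theta)$. Let $K$ be a $k\times n$ matrix with $K'K=I_n$ and $K'X=0$. Then $z=K'y$ has the distribution $N_n(0,\Sigma(\theta))$ with $\Sigma(\theta)=K'V(\theta)K$, and we denote its density by $f(z\mid\theta)$. The BLUP, which needs the true $\theta$, is
$$
\hat\mu^B(\theta)=y-DA(\theta)y,\qquad A(\theta)=K\Sigma(\theta)^{-1}K'=V^{-1}-V^{-1}X(X'V^{-1}X)^{-1}X'V^{-1}.
$$
The error $\hat\mu^B(\theta)-\mu$ has mean zero and covariance matrix $D-DAD$. Its covariance with $z$ is $DK-DAVK=0$, so it is independent of $z$. Hence, for any square integrable $g$,
$$
M\bigl(y-DKg(z)\bigr)=D-DAD+DK\,E\bigl[\{g(z)-\Sigma^{-1}z\}\{g(z)-\Sigma^{-1}z\}'\bigr]K'D. \tag{2.2}
$$

We give $\beta$ and $\theta$ the uniform priors on $\mathbb R^p$ and $\Theta$. Integration over $\beta$ leaves the restricted likelihood $f(z\mid\theta)$ (Harville [11]). The posterior is proper exactly when the following condition holds, and we assume it throughout.

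**(A1)** $\displaystyle\int_\Theta|\Sigma(\eta)|^{-1/2}\,d\eta<\infty$.

We write $\eta$ for the variable of integration, $h(z)=\int_\Theta f(z\mid\eta)\,d\eta$ for the marginal density, and $E^\pi[\,\cdot\mid z]$ for the posterior expectation. The hierarchical Bayes estimator is
$$
\hat\mu^{HB}=y-DK\hat\Omega z=y+DK\nabla\log h(z),\qquad \hat\Omega=E^\pi[\Sigma(\eta)^{-1}\mid z]. \tag{2.3}
$$

To compare estimators with the BLUP, let $Q_\theta=D^{-1}V(\theta)D^{-1}$ and define the *regret*
$$
\operatorname{Reg}(\hat\mu)=R^U(\hat\mu;Q_\theta)-R^U(\hat\mu^B(\theta);Q_\theta).
$$
In these units the BLUP saves exactly $\operatorname{tr}[VA]=n$ over $y$. In the Fay–Herriot model with $p=0$ and $D=\operatorname{diag}(d_i)$, the weight of area $i$ is the reciprocal of the saving $d_i^2/(d_i+\lambda)$ of the BLUP in that area. The regret is then the sum over areas of the relative savings losses of Efron and Morris [7].

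### 2.2. Basic properties of the hierarchical Bayes estimator

For $\theta\in\Theta$, define
$$
b_\theta(z)=q+E^\pi\bigl[(\eta-\theta)'\nabla_\eta\log f(z\mid\eta)\,\big|\,z\bigr]. \tag{2.4}
$$
The following lemma, proved in the Appendix, is the step that uses the uniform prior and the linearity of $G$.

**Lemma 2.1.** *For each $\theta\in\Theta$ there is a constant $C$ such that $0\le b_\theta(z)\le C(1+|z|^2)$. If $\Theta-\theta$ is a cone, then $b_\theta\equiv0$. Moreover,*
$$
\frac{\operatorname{tr}[\Sigma(\theta)\nabla^2h(z)]}{h(z)}=z'\hat\Omega z-n+2q-2b_\theta(z). \tag{2.5}
$$

Fix $\theta$ and write $\Sigma=\Sigma(\theta)$. For a smooth $g$ which, with its derivatives, has polynomial growth, the identity of Stein [21] gives
$$
R(\mu,y+DKg(z);Q_\theta)=\operatorname{tr}[DQ_\theta]+E\bigl[2\operatorname{tr}(\Sigma\nabla g)+g'\Sigma g\,\big|\,\mu\bigr].
$$
For the BLUP, $g=-\Sigma^{-1}z$, and the quantity inside the expectation is $z'\Sigma^{-1}z-2n$.

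For $\hat\mu^{HB}$, we have $g=-\hat\Omega z$ and $\nabla g=\nabla^2h/h-gg'$. Both have polynomial growth, since $\Sigma(\eta)^{-1}\le(K'DK)^{-1}$. By (2.5), the quantity inside the expectation is
$$
2z'\hat\Omega z-z'\hat\Omega\Sigma\hat\Omega z-2n+4q-4b_\theta(z).
$$
The difference between the two quantities is
$$
4q-4b_\theta(z)-\|(\hat\Omega-\Sigma^{-1})z\|_\Sigma^2=4q-4b_\theta(z)-\|\hat\mu^{HB}-\hat\mu^B(\theta)\|^2_{Q_\theta}.
$$
Averaged over (2.1), this difference equals $\operatorname{Reg}(\hat\mu^{HB})$. By (2.2), the expectation of the last squared norm also equals $\operatorname{Reg}(\hat\mu^{HB})$. Thus we get the main theorem.

**Theorem 2.1.** *Assume* (A1).

(1) *Conditional risk. For every $\mu\in\mathbb R^k$ and every $\theta\in\Theta$,*
$$
R(\mu,\hat\mu^{HB};Q_\theta)=R(\mu,\hat\mu^B(\theta);Q_\theta)+4q-E\bigl[4b_\theta(z)+\|\hat\mu^{HB}-\hat\mu^B(\theta)\|^2_{Q_\theta}\,\big|\,\mu\bigr].
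$$
*In particular, the conditional risk of $\hat\mu^{HB}$ exceeds that of $\hat\mu^B(\theta)$ by at most $4q$.*

(2) *Unconditional risk. For every $(\beta,\theta)$,*
$$
\operatorname{Reg}(\hat\mu^{HB})=2q-2E[b_\theta(z)]\le2q. \tag{2.6}
$$
*Equality holds when $\Theta-\theta$ is a cone, for instance when $\Theta$ is a cone and $\theta=0$.*

Thus, of the $k-p$ units that the BLUP saves, the hierarchical Bayes estimator keeps at least $k-p-2q$. Part (1) uses only the sampling model, so the bound $4q$ holds for any distribution of the random effects and any misspecification of their mean.

**Remark 2.1.** In the Fay–Herriot model, the second-order approximation charges area $i$ the term
$$
g_{3i}=\frac{2d_i^2}{(d_i+\lambda)^3\sum_j(d_j+\lambda)^{-2}}
$$
for efficient estimation of $\lambda$; see [5]. With the weights $(d_i+\lambda)/d_i^2$, these terms add up to $2$. By (2.6), this asymptotic total is an exact upper bound for $\hat\mu^{HB}$, also on the boundary $\lambda=0$ and for small $k$.

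### 2.3. General losses and constrained estimators

By (2.2), we can write $M(\hat\mu^{HB})-M(\hat\mu^B)=DK\Sigma^{-1/2}B\,\Sigma^{-1/2}K'D$, where $B$ is nonnegative definite and $\operatorname{tr}B=\operatorname{Reg}(\hat\mu^{HB})\le 2q$. Hence, for every nonnegative definite $Q$,
$$
R^U(\hat\mu^{HB};Q)\le R^U(\hat\mu^B(\theta);Q)+2q\,\mathrm{Ch}_{\max}(QDAD). \tag{2.7}
$$

Now let $Q$ be positive definite and consider the benchmark constraint $W'\hat\mu=t(y)$. Here $W$ is a $k\times m$ matrix of rank $m<k$, and $t(y)$ has finite second moments. The constrained version of an estimator $\hat\mu$ is
$$
\hat\mu^C(\hat\mu,t)=\hat\mu+Q^{-1}W(W'Q^{-1}W)^{-1}\{t(y)-W'\hat\mu\}.
$$
For $\hat\mu=\hat\mu^{HB}$, this is the constrained Bayes estimator of [4]. Let $Q_W=Q-W(W'Q^{-1}W)^{-1}W'$. Lemma 2.1 of Kubokawa and Strawderman [14] states that the risk of $\hat\mu^C(\hat\mu,t)$ under $Q$ is the risk of $\hat\mu$ under $Q_W$ plus a term that does not depend on $\hat\mu$. Therefore
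$$
\Delta^U(\hat\mu):=R^U(\hat\mu^C(\hat\mu,t);Q)-R^U(\hat\mu^C(y,t);Q)=\operatorname{tr}[Q_W\{M(\hat\mu)-D\}]. \tag{2.8}
$$
We allow $m=0$, meaning no constraint and $Q_W=Q$. Combining (2.7) and (2.8) gives the following.

**Proposition 2.1.** *For every $Q$, $W$, $t$ and $(\beta,\theta)$,*
$$
\Delta^U(\hat\mu^{HB})\le-\operatorname{tr}[Q_WDA(\theta)D]+2q\,\mathrm{Ch}_{\max}(Q_WDA(\theta)D).
$$

Since $V^{-1}-A$ is nonnegative definite of rank $p$, the right side is nonpositive whenever
$$
\operatorname{tr}[Q_WDV^{-1}D]\big/\mathrm{Ch}_{\max}(Q_WDV^{-1}D)\ge p+2q.
$$
For the empirical Bayes estimator in the Fay–Herriot model, Proposition 4.3 of [14] requires this ratio to be at least $p+2k\operatorname{tr}[D^{-2}]/(\operatorname{tr}[D^{-1}])^2$, which is never below $p+2$. Its conclusion concerns the second-order approximation, while ours concerns the exact risk. Section 4 removes the condition altogether.

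## 3. Properties in the Fay–Herriot model

From now on $G(\lambda)=\lambda I$ with $\lambda\ge0$, and $D$ is any positive definite matrix. Condition (A1) means that $n=k-p\ge3$.

Choose $K$ so that $K'DK=\operatorname{diag}(\gamma_1,\dots,\gamma_n)$ with $\gamma_1\le\dots\le\gamma_n$. Let $a_j$ be the $j$th column of $DK$, which we call the $j$th *canonical direction*. Then the $z_j$ are independent $N(0,\gamma_j+\lambda)$ variables, and
$$
\hat\mu^B=y-\sum_jw_jz_ja_j,\qquad \hat\mu^{HB}=y-\sum_j\hat w_jz_ja_j,
$$
where $w_j=1/(\gamma_j+\lambda)$ and $\hat w_j=E^\pi[1/(\gamma_j+\eta)\mid z]$. If $p=0$ and $D$ is diagonal, the $\gamma_j$ are the ordered sampling variances and the canonical directions are the areas themselves.

### 3.1. Minimaxity of the regret

Integration by parts in (2.4) gives $b_\lambda(z)=\lambda f(z\mid0)/h(z)$. Hence
$$
\operatorname{Reg}(\hat\mu^{HB})=2-2\lambda E\bigl[f(z\mid0)/h(z)\bigr].
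$$
The next theorem, proved in the Appendix, shows that no estimator has a smaller maximum regret.

**Theorem 3.1.** *For every $D$ and $X$ with $k-p\ge3$,*
$$
\inf_{\hat\mu}\ \sup_{\beta,\lambda}\ \operatorname{Reg}(\hat\mu)=\sup_{\beta,\lambda}\ \operatorname{Reg}(\hat\mu^{HB})=2,
$$
*where the infimum is over all estimators.*

**Remark 3.1.** The usual empirical Bayes estimators satisfy no bound of this kind. Fix $k$, and take $p=0$, $\lambda=1$ and $D=\operatorname{diag}(\varepsilon,1,\dots,1)$. On the event $\{y_i^2\le d_i\text{ for all }i\}$, the Prasad–Rao, Fay–Herriot, maximum likelihood and REML estimators of $\lambda$ all vanish, so $\mu_1$ is estimated by $0$. Area 1 then contributes at least
$$
\frac{E[y_1^2;\ y_i^2\le d_i\text{ for all }i]}{\varepsilon^2(1+\varepsilon)}\asymp\varepsilon^{-1/2}
$$
to the regret, and this is unbounded as $\varepsilon\to0$.

### 3.2. Improvement in individual areas

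Define
$$
s_j=1-w_j^{-1}E[(\hat w_j-w_j)^2z_j^2].
$$
The function $\hat w_j$ depends on $z$ only through $z_1^2,\dots,z_n^2$. By sign symmetry, the expectation in (2.2) is therefore a diagonal matrix, and
$$
M(\hat\mu^{HB})=D-\sum_{j=1}^ns_jw_j\,a_ja_j',\qquad \sum_{j=1}^n(1-s_j)=\operatorname{Reg}(\hat\mu^{HB})\le2. \tag{3.1}
$$
So $s_j$ is the fraction of the BLUP's saving in direction $j$ that is retained. Improvement on $y$ in that direction means $s_j>0$.

Each $1-s_j$ is positive, because $\hat w_j$ is strictly decreasing in $z_j^2$. Since $n\ge3$, it follows from (3.1) that
$$
s_i+s_j>0\qquad(i\ne j). \tag{3.2}
$$
Thus at most one direction can fail to improve. The following lemma, proved in the Appendix, identifies which one.

**Lemma 3.1.** *For each $\lambda\ge0$ there is a function $S$ on $(0,\infty)$ such that $s_j=S(\gamma_j)$ for all $j$, and $(\gamma+\lambda)^2S(\gamma)$ is increasing in $\gamma$.*

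If $s_j\le0$ for some $j\ge2$, the lemma gives $s_1\le0$, which contradicts (3.2). The lemma and (3.1) also give
$$
j-2\le\sum_{l\le j}s_l\le s_j\sum_{l\le j}w_l^2/w_j^2.
$$
This proves part (1) of the next theorem. Part (2) is proved in the Appendix.

**Theorem 3.2.** *Let $k-p\ge3$, let $D$, $X$, $\beta$ and $\lambda$ be arbitrary, and put $N=\sum_{j=1}^n(\gamma_1/\gamma_j)^2$.*

(1) *For every $j\ge2$,*
$$
s_j>\max(0,-s_1)\qquad\text{and}\qquad s_j\ge(j-2)\,w_j^2\Big/\sum_{l\le j}w_l^2 .
$$

(2) *We also have $s_1>0$ in each of the following cases:* (a) $\gamma_1=\gamma_2$; (b) $\lambda\le\gamma_1$; (c) $N^2\ge18n$. *In case* (c), $s_1>1-18n/N^2$.

For $p=0$ and diagonal $D$, this says that $E[(\hat\mu_i^{HB}-\mu_i)^2]<d_i$ for all $\lambda$ in every area, except possibly the area with the strictly smallest sampling variance. Morris and Lysy [17] examined this componentwise property numerically for a set of hospital data.

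With covariates, cases (a) and (c) give $M(\hat\mu^{HB})\le D$ for all $(\beta,\lambda)$, and hence improvement in every area. The $\gamma_j$ lie between the extreme eigenvalues $d_{\min}$ and $d_{\max}$ of $D$, so (c) holds if $k-p\ge18(d_{\max}/d_{\min})^4$. Under the usual assumption that the $d_i$ are bounded above and away from zero, improvement in every area is therefore exact for all large $k$, uniformly in $X$, $\beta$ and $\lambda$.

### 3.3. An estimator improving in all areas for all designs

For the remaining designs, we reduce the first direction to case (a) by adding noise and then averaging it out. Let $\epsilon\sim N(0,1)$ be independent of everything else, and put
$$
z^\circ=(z_1+\sqrt{\gamma_2-\gamma_1}\,\epsilon,\ z_2,\dots,z_n)'.
$$
Then $z^\circ$ follows the canonical model with $(\gamma_1,\gamma_2,\gamma_3,\dots)$ replaced by $(\gamma_2,\gamma_2,\gamma_3,\dots)$. Let $\hat w_1^\circ(z^\circ)$ and $s_1^\circ$ denote $\hat w_1$ and $s_1$ for that model, so that $s_1^\circ>0$ by case (a). Put $\varphi=\hat w_1^\circ(z^\circ)z_1^\circ$ and $\psi(z)=E[\varphi\mid z]$. This $\psi$ is an integral over $\epsilon$ and involves no unknown parameter. Define
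$$
\hat\mu^*=\begin{cases}\hat\mu^{HB}&\text{if }N^2\ge18n,\\[2pt] y-\psi(z)a_1-\sum_{j\ge2}\hat w_jz_ja_j&\text{otherwise.}\end{cases} \tag{3.3}
$$
The choice between the two forms depends only on $D$ and $X$. The forms agree when $\gamma_1=\gamma_2$.

Consider the second form. The function $\psi$ is odd in $z_1$ and even in the other coordinates. So (2.2) again gives a representation like (3.1), in which only $s_1$ changes. Its new value $s_1^*$ satisfies $w_1s_1^*=E[2w_1z_1\psi-\psi^2]$. Since $E[w_1z_1\mid z^\circ]=w_2z_1^\circ$ and $E[\psi^2]\le E[\varphi^2]$, we get
$$
w_1s_1^*\ge E[2w_2z_1^\circ\varphi-\varphi^2]=w_2s_1^\circ>0.
$$
Together with Theorem 3.2, this proves the following.

**Theorem 3.3.** *For every $D$ and $X$ with $k-p\ge3$, and every $(\beta,\lambda)$,*
$$
M(\hat\mu^*)=D-\sum_{j=1}^ns_j^*w_j\,a_ja_j'\quad\text{with all }s_j^*>0,\qquad \operatorname{Reg}(\hat\mu^*)<3.
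$$
*Consequently, $c'\hat\mu^*$ has a strictly smaller MSE than $c'y$ for every vector $c$ with $c'DK\ne0$. If $c'DK=0$, then $c'\hat\mu^*=c'\hat\mu^B=c'y$.*

Thus $\hat\mu^*$ improves on the direct estimator for every area and every aggregate for which the BLUP does. Its regret is within one unit of the minimax value.

## 4. Benchmarking in the Fay–Herriot model

Let $c_j=w_j\,a_j'Q_Wa_j\ge0$. From (2.8), (3.1) and Theorem 3.3,
$$
\Delta^U(\hat\mu^*)=-\sum_js_j^*c_j,\qquad \Delta^U(\hat\mu^{HB})=-\sum_js_jc_j .
$$
The first is negative unless all $c_j$ vanish. By Theorem 3.2(1), the second is negative if
$$
\sum_{j\ge2}c_j>0\qquad\text{and}\qquad\sum_{j\ge2}c_j\ge c_1. \tag{4.1}
$$
We verify (4.1) for two standard losses.

*Case 1: $Q=D^{-1}$.* Here $Q_W=D^{-1/2}(I-\Pi)D^{-1/2}$ for an orthogonal projection $\Pi$ of rank $m$. The vectors $e_j=\gamma_j^{-1/2}D^{-1/2}a_j$ are orthonormal. Hence $c_j=g_j(1-\ell_j)$ with $g_j=\gamma_j/(\gamma_j+\lambda)$ and $\ell_j=|\Pi e_j|^2$.

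*Case 2: $Q=I$ and $p=0$.* Here $Q_W=I-\Pi$, and the vectors $e_j=a_j/\gamma_j$ are orthonormal. The same formula holds with $g_j=\gamma_j^2/(\gamma_j+\lambda)$.

In both cases $g_j$ is nondecreasing in $j$, $0\le\ell_j\le1$ and $\sum_j\ell_j\le m$. If $n\ge m+2$, then $\sum_{j\ge2}c_j\ge g_1(n-1-m)\ge g_1\ge c_1$, which gives (4.1). We summarize these results.

**Proposition 4.1.** *Let $k-p\ge3$, and let $D$, $X$, $W$ and $t$ be arbitrary. The comparisons below are in terms of the exact unconditional risk and hold for all $(\beta,\lambda)$.*

(1) *For every positive definite $Q$, the estimator $\hat\mu^C(\hat\mu^*,t)$ has strictly smaller risk than the constrained direct estimator $\hat\mu^C(y,t)$. The only exception is $Q_WDK=0$, when the two estimators coincide.*

(2) *The same is true of the constrained Bayes estimator $\hat\mu^C(\hat\mu^{HB},t)$ if $\gamma_1=\gamma_2$ or $N^2\ge18n$.*

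(3) *If $k-p\ge m+2$, then $\hat\mu^C(\hat\mu^{HB},t)$ has strictly smaller risk than $\hat\mu^C(y,t)$ in Cases 1 and 2, with no condition on $D$.*

Taking $m=0$ in Case 2 shows that the uniform prior on $\lambda$ gives an ensemble minimax estimator, in the sense of [2, 16], for all $k\ge3$ and arbitrary unequal variances.

## 5. Concluding remarks

For the hierarchical Bayes estimator under uniform priors, the cost of not knowing the variance components is at most two units for each component. In the Fay–Herriot model this is the smallest cost that any estimator can guarantee. After a modification in at most one direction, the estimator improves on the direct estimator in every area and under every benchmark. None of these statements involves an approximation.

Three questions are not settled here. First, for the unmodified $\hat\mu^{HB}$ we have not determined the sign of $s_1$ outside cases (a)–(c) of Theorem 3.2. There we have shown only that $s_1>-\min_{j\ge2}s_j>-1$, although we expect that $s_1>0$ always. Second, minimaxity is proved only for one variance component. Third, $D$ has been assumed known, and an analogue of (2.6) for unit-level models with unknown error variance would be of interest.

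## Appendix: Proofs

**Proof of Lemma 2.1.** Fix $\theta$ and $z$, and write $\Sigma=\Sigma(\theta)$. For $c\in[1/2,1]$, put $\eta_c=\theta+c(\eta-\theta)$. By convexity, $\theta+c(\Theta-\theta)\subset\Theta$. Therefore
$$
H(c):=\int_\Theta f(z\mid\eta_c)\,d\eta=c^{-q}\int_{\theta+c(\Theta-\theta)}f(z\mid\eta)\,d\eta\le c^{-q}h(z).
$$
Equality holds at $c=1$, and it holds for all $c$ when $\Theta-\theta$ is a cone.

Since $\Sigma(\cdot)$ is affine, $\Sigma_c:=\Sigma(\eta_c)=(1-c)\Sigma+c\Sigma(\eta)$. With $\Omega_c=\Sigma_c^{-1}$,
$$
\frac{\partial}{\partial c}\log f(z\mid\eta_c)=\frac1{2c}\operatorname{tr}\bigl[(\Sigma_c-\Sigma)(\Omega_czz'\Omega_c-\Omega_c)\bigr]
=\frac1{2c}\Bigl\{z'\Omega_cz-n-\operatorname{tr}\bigl[\Sigma(\Omega_czz'\Omega_c-\Omega_c)\bigr]\Bigr\}. \tag{A.1}
$$
Because $\Omega_c\le(K'DK)^{-1}$, this is bounded in absolute value by $C(1+|z|^2)$, uniformly in $\eta$ and $c$. Also $\Sigma_c\ge\Sigma(\eta)/2$, so that $f(z\mid\eta_c)\le C|\Sigma(\eta)|^{-1/2}$.

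By (A1), we may differentiate $H$ under the integral sign. Its left derivative at $c=1$ is $h(z)\{b_\theta(z)-q\}$. The inequality for $H$ shows that this derivative is at least $-qh(z)$, with equality in the conical case. This proves the assertions about $b_\theta$.

Finally, $\nabla_z^2f(z\mid\eta)=(\Omega_1zz'\Omega_1-\Omega_1)f(z\mid\eta)$, and (A1) allows differentiation of $h$ under the integral sign. Taking the posterior expectation of (A.1) at $c=1$ gives
$$
2(b_\theta-q)=z'\hat\Omega z-n-\operatorname{tr}[\Sigma\nabla^2h]/h,
$$
which is (2.5). $\square$

**Proof of Theorem 3.1.** By Theorem 2.1, $\operatorname{Reg}(\hat\mu^{HB})\le2$ with equality at $\lambda=0$. It remains to prove the lower bound.

We may assume that $X'X=I_p$. Write an arbitrary estimator as $\hat\mu=y-Dg(y)$, and put $e=y-X\beta$. Since $E[\mu\mid y]=y-DV^{-1}e$, we have
$$
R^U(\hat\mu;Q_\lambda)=\operatorname{tr}[Q_\lambda(D-DV^{-1}D)]+E\|g(y)-V^{-1}e\|_V^2 .
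$$
For the BLUP, the last term is $\operatorname{tr}[(I-AV)^2]=p$. Hence
$$
\operatorname{Reg}(\hat\mu)=E\|g(y)-V^{-1}e\|^2_V-p .
$$

Fix $\alpha>0$ and $L>0$. Take the prior under which $\lambda=L/\omega$ with $\omega\sim\mathrm{Gamma}(\alpha,1)$, and independently $\beta\sim N_p(0,L^2I)$. Put
$$
\tilde e=e/\sqrt L,\qquad x=K'\tilde e,\qquad v=X'\tilde e,\qquad \tau=X'y/L=\beta/L+v/\sqrt L .
$$
Observing $y$ is equivalent to observing $(x,\tau)$. Given $\omega$, we have $\tilde e\sim N_k(0,V_L)$ with $V_L=D/L+I/\omega$. In terms of the action $u=\sqrt L\,g$, the loss is $\ell_L(u)=\|u-V_L^{-1}\tilde e\|^2_{V_L}$. If $p_L$ is the joint density of $(\omega,x,v,\tau)$, the Bayes risk is
$$
B_L=\iint\Bigl\{\inf_u\iint\ell_L(u)\,p_L\,d\omega\,dv\Bigr\}\,dx\,d\tau .
$$

As $L\to\infty$, $p_L$ converges pointwise to the density $p_\infty$ under which $\tilde e\mid\omega\sim N_k(0,I/\omega)$ and $\tau\sim N_p(0,I)$ is independent of $(\omega,\tilde e)$. If $u_L\to u$, then $\ell_L(u_L)\to\ell_\infty(u)=|u-\omega\tilde e|^2/\omega$. If $|u_L|\to\infty$, then $\ell_L(u_L)\to\infty$. Apply Fatou's lemma to the inner integral along subsequences of approximate minimizers, and then to the outer integral. This gives $\liminf B_L\ge B_\infty$, the Bayes risk for $(\ell_\infty,p_\infty)$.

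To compute $B_\infty$, write
$$
\ell_\infty(u)=|X'u-\omega v|^2/\omega+|K'u-\omega x|^2/\omega .
$$
The first term has minimal posterior expectation $p$, attained at $X'u=0$. The posterior of $\omega$ is gamma with shape $\alpha+n/2>1$ and rate $1+|x|^2/2$. So the second term has minimal posterior expectation
$$
|x|^2\Bigl\{E[\omega\mid x]-\frac1{E[\omega^{-1}\mid x]}\Bigr\}=\frac{|x|^2}{1+|x|^2/2}.
$$
Marginally, this is twice a $\mathrm{Beta}(n/2,\alpha)$ variable. Thus $B_\infty=p+2n/(n+2\alpha)$, and every estimator has maximum regret at least $2n/(n+2\alpha)$. Letting $\alpha\to0$ completes the proof. $\square$

**Proof of Lemma 3.1.** Fix $\lambda$. For a probability measure $P$ on $[0,\infty)$, and for $\gamma>0$ and $t\ge0$, define
$$
\rho_\gamma(\eta)=\frac{\gamma+\lambda}{\gamma+\eta},\qquad Z(t)=\int e^{-t\rho_\gamma}\,dP,\qquad F(t)=-\frac{\partial}{\partial t}\log Z(t),
$$
$$
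\mathcal S(\gamma,P)=\int_0^\infty e^{-t}\{2F(t)-F(t)^2\}\,dt .
$$
Thus $F(t)>0$ is the mean of $\rho_\gamma$ under $P$ reweighted by $e^{-t\rho_\gamma}$. Let $P_z$ be the posterior distribution of $\eta$, and put $S(\gamma)=E[\mathcal S(\gamma,P_z)]$.

We first show that $s_j=S(\gamma_j)$. The variables $T_l=w_lz_l^2/2$ are independent $\mathrm{Gamma}(1/2,1)$. The posterior density is proportional to $\prod_l\rho_{\gamma_l}^{1/2}\exp(-T_l\rho_{\gamma_l})$, and
$$
1-s_j=E\bigl[2T_j\{E^\pi[\rho_{\gamma_j}\mid z]-1\}^2\bigr].
$$
The factor $2T_j$ turns the $\mathrm{Gamma}(1/2,1)$ density into the $\mathrm{Gamma}(3/2,1)$ density. This is the density of $T_j+t$, where $t$ is an independent standard exponential variable. Replacing $T_j$ by $T_j+t$ reweights $P_z$ by $\exp(-t\rho_{\gamma_j})$. Hence
$$
1-s_j=E\int_0^\infty e^{-t}\{F(t)-1\}^2\,dt=1-S(\gamma_j),
$$
where $F$ is computed from $\gamma_j$ and $P_z$.

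It now suffices to show that $(\gamma+\lambda)^2\mathcal S(\gamma,P)$ is increasing in $\gamma$ for each fixed $P$. Let $\mathcal D=(\gamma+\lambda)\,\partial/\partial\gamma$, and let primes denote derivatives in $t$. Since $\rho_\gamma$ is bounded, all derivatives below grow at most linearly in $t$, locally uniformly in $\gamma$. This justifies the differentiations and integrations by parts.

We have $\mathcal D\rho_\gamma=\rho_\gamma-\rho_\gamma^2$, and the reweighted mean of $\rho_\gamma^2$ is $F^2-F'$. Therefore
$$
\mathcal D\log Z=-t(F-F^2+F'),\qquad \mathcal DF=\{t(F-F^2+F')\}' .
$$
Integration by parts gives
$$
\begin{aligned}
\tfrac12\mathcal D\mathcal S&=\int_0^\infty e^{-t}(1-F)\{t(F-F^2+F')\}'\,dt\\
&=\int_0^\infty te^{-t}(1-F+F')(F-F^2+F')\,dt\\
&=\int_0^\infty te^{-t}\bigl\{F'^2+F(1-F)^2+(F-F^3/3)'\bigr\}\,dt\\
&=\int_0^\infty e^{-t}\bigl\{tF'^2+tF(1-F)^2+(t-1)(F-F^3/3)\bigr\}\,dt .
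\end{aligned}
$$
Adding $\mathcal S$ to both sides, we obtain
$$
\tfrac12\mathcal D\mathcal S+\mathcal S=\int_0^\infty e^{-t}\bigl\{tF'^2+(2t+1)F\,(1-F+F^2/3)\bigr\}\,dt .
$$
This is positive, because $F>0$ and $1-F+F^2/3\ge1/4$. The left side equals $\{2(\gamma+\lambda)\}^{-1}\,\partial\{(\gamma+\lambda)^2\mathcal S\}/\partial\gamma$, which proves the lemma. $\square$

**Proof of Theorem 3.2(2).** In case (a), $s_1=s_2>0$ by Lemma 3.1 and part (1).

In case (b), $0<\rho_{\gamma_1}(\eta)<2$ for all $\eta>0$. Hence $0<F<2$ and $\mathcal S(\gamma_1,P_z)>0$.

For case (c), put $\xi_j=w_jz_j^2$, so that the $\xi_j$ are independent $\chi_1^2$ variables. Also put $u_j=1-\rho_{\gamma_j}(\eta)=(\eta-\lambda)/(\gamma_j+\eta)$. Then
$$
2(\eta-\lambda)\frac{\partial}{\partial\eta}\log f(z\mid\eta)=\sum_j\{(\xi_j-1)u_j-\xi_ju_j^2\}.
$$
The inequality $b_\lambda(z)\ge0$ of Lemma 2.1 therefore reads
$$
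E^\pi\Bigl[\sum_j\xi_ju_j^2\,\Big|\,z\Bigr]\le2+E^\pi\Bigl[\sum_j(\xi_j-1)u_j\,\Big|\,z\Bigr]. \tag{A.2}
$$
We have $u_j=\kappa_ju_1$ with $\kappa_j=(\gamma_1+\eta)/(\gamma_j+\eta)$. Note that $1=\kappa_1\ge\kappa_2\ge\cdots$ and $\kappa_j\ge\gamma_1/\gamma_j$. Define
$$
U^2=E^\pi[u_1^2\mid z],\qquad Y=\sum_j(\gamma_1/\gamma_j)^2\xi_j,\qquad J=\max_{l\le n}\Bigl|\sum_{j\le l}(\xi_j-1)\Bigr| .
$$
Summation by parts gives $|\sum_j(\xi_j-1)\kappa_j|\le J$ for every $\eta$. So (A.2) implies
$$
YU^2\le2+JU\le2+\frac{YU^2}{2}+\frac{J^2}{2Y},
$$
that is, $U^2\le4/Y+J^2/Y^2$. By the Jensen and Cauchy–Schwarz inequalities,
$$
1-s_1\le E[\xi_1U^2]\le4E[\xi_1/Y]+\bigl(E[\xi_1^2/Y^4]\,E[J^4]\bigr)^{1/2}. \tag{A.3}
$$

Doob's inequality gives
$$
E[J^4]\le(4/3)^4E[(\chi_n^2-n)^4]=(4/3)^4\,12\,n(n+4).
$$
For $r\ge0$ and $0\le a\le1$ we have $1+2ra\ge(1+2r)^a$. Since the coefficient of $\xi_1$ in $Y$ is one, it follows that
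$$
E[\xi_1e^{-rY}]\le(1+2r)^{-(N+2)/2},\qquad E[\xi_1^2e^{-rY}]\le3(1+2r)^{-(N+4)/2}.
$$
The conditions $N^2\ge18n$ and $N\le n$ force $n\ge N\ge18$. Using $Y^{-\nu}=\Gamma(\nu)^{-1}\int_0^\infty r^{\nu-1}e^{-rY}\,dr$, we get
$$
E[\xi_1/Y]\le\frac1N,\qquad E[\xi_1^2/Y^4]\le\frac{3}{(N+2)N(N-2)(N-4)}\le\frac{3}{0.76\,N^4}.
$$
Finally, $\sqrt{n(n+4)}\le n+2\le10n/9$. Substitution in (A.3) yields
$$
1-s_1\le\frac4N+\frac{32}{3}\cdot\frac{10}{9\sqrt{0.76}}\cdot\frac{n}{N^2}<\frac{18n}{N^2}\le1 .
$$
This proves case (c). $\square$
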